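\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tcolorbox}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtcolorbox{algorithm}[1]{title={#1},fonttitle=\bfseries,before skip=12pt,after skip=14pt}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Bern}{\operatorname{Bern}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\F}{\mathcal F}

\title{Cascaded Pivotal Rounding for Online Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online squared-load balancing, jobs are placed on unrelated machines as they arrive, and the cost is the sum of the squared loads. The optimal fractional competitive ratio is $4$. A randomized algorithm pays in addition for the variance of the loads, and the best known ratio is $4.69$, due to Huang, Patton, Yang, and Zhao. This raises the question: \emph{How much of this variance can online rounding remove, and can it reach the fractional ratio?}

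We show that most of the excess can be removed, but not all of it. First, we introduce \emph{cascaded pivotal rounding}. It offers every job to the machines in one fixed random order, and each machine decides with its own size-aware sampler. Its variance bound is that of offline pivotal rounding, plus an error that vanishes for small fractional allocations. This gives a $4.26$-competitive algorithm, with a proof that can be checked by hand. Second, we prove that no randomized algorithm beats $\coth(1/4)>4.082$. Hence randomized algorithms are strictly weaker than fractional ones, and the interval known to contain the optimal ratio shrinks from $[4,4.69]$ to $[4.082,4.26]$.
\end{abstract}

\section{Introduction}

Online load balancing asks for an assignment of jobs to machines when the jobs are revealed one by one. A job may have a different size on every machine, and it must be placed before the next job is seen. We study the sum of the squared loads. For this objective, the greedy algorithm is $(3+2\sqrt2)$-competitive~\cite{AAG95}, and no deterministic algorithm does better~\cite{Car08}.

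The known randomized algorithms compute a fractional assignment and round it with the same marginals. Their expected cost is the fractional cost plus the total variance of the loads. The optimal fractional ratio is $4$~\cite{BK25}, and independent rounding gives $5$~\cite{Car08}. Negative correlation reduces the variance. Borst and Kashaev~\cite{BK25} used it to obtain $4.9843$, and Huang, Patton, Yang, and Zhao~\cite{HPYZ26} obtained $4.69$ with online correlated exponential clocks (OCEC). The best lower bound for randomized algorithms was the fractional bound of $4$.

A simple example shows how much room these schemes leave. Suppose a machine receives a tiny fraction of each of many unit jobs, for an expected load of $y$. Independent rounding has variance about $y$. The covariance bound of~\cite{HPYZ26} brings this down to about $0.56y$. An offline rounding can always give the machine $\lfloor y\rfloor$ or $\lceil y\rceil$ jobs, with variance at most $1/4$. The obstacle online is contention: several machines may each want the current job in order to keep their own loads regular.

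\subsection{Our Results}

Our first result is an online rounding scheme that nearly matches the offline bound when the fractional allocations are small. Let $x_{ij}$ be the fraction of job $j$ allocated to machine $i$, let $p_{ij}$ be its size there, and let $L_i$ be the rounded load. The scheme preserves marginals and guarantees, for every $\theta\ge0$,
\[
 \Var(L_i)\le
 \underbrace{\theta^2+\sum_j x_{ij}p_{ij}(p_{ij}-2\theta)_+}_{\text{offline pivotal rounding}}
 +\underbrace{\sum_j x_{ij}p_{ij}^2\,\phi(x_{ij})}_{\text{contention}},
\]
where $\phi(x)=O(x\log(1/x))$ as $x\to0$ (Theorem~\ref{thm:rounding}). In the example above, with all fractions equal to $x$, the choice $\theta=1/2$ gives $1/4+y\,\phi(x)$. Combining this scheme with water filling gives the ratio $4.26$.

Our second result is that the fractional ratio cannot be attained by any randomized algorithm. This holds even if every job has the same size on all of its feasible machines.

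\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}llll@{}}
\toprule
Randomized ratio & Independent rounding & Previous bound & \textbf{This paper}\\
\midrule
Upper bound & $5$ \cite{Car08} & $4.69$ \cite{HPYZ26} & $\mathbf{4.26}$ (Theorem~\ref{thm:upper})\\
Lower bound & $5$ \cite{BK25} & $4$ \cite{BK25} & $\coth(1/4)>\mathbf{4.082}$ (Theorem~\ref{thm:lower})\\
\bottomrule
\end{tabular}
\end{table}

We do not determine the optimal ratio: a gap of less than $0.18$ remains. We also do not improve the known ratios for Display Ads and AdWords, the other two applications in~\cite{HPYZ26}.

\subsection{Overview of Techniques}

\paragraph{Resolving contention by a fixed order.}
We draw one random order of the machines and keep it for the whole input. Each job travels down this order until a machine accepts it. A machine therefore never influences those before it. Once we condition on the earlier machines, it faces a \emph{deterministic} single-machine rounding problem. The earlier machines perturb only the total fractional load that it sees. Their decisions are negatively correlated across jobs, so this perturbation has small variance.

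\paragraph{A size-aware online sampler.}
Offline pivotal rounding~\cite{DT98,Sri01} repeatedly trades value between two fractional items until one of them is integral. Its weighted form~\cite{KMPS09,BPRST17} keeps the total size fixed, so the only variance comes from one leftover item. The process revises old items, which an online algorithm cannot do. We commit to the leftover item's outcome at once and condition all later trades on that outcome. For unit sizes, an online implementation of pivotal rounding was given by Naor, Srinivasan, and Wajc~\cite{NSW25}.

\paragraph{Reserves.}
A machine with a tiny allocation suffers if it comes right after all the machines with large allocations. To protect it, every machine withholds a quadratically small part of its allocation for a final lottery. With these reserves, the contention term of a machine is bounded in terms of its own allocations alone. For large allocations this term is significant, but the primal-dual analysis has a surplus of order $x_{ij}^2p_{ij}^2$ that pays for most of it.

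\paragraph{Relation with \cite{HPYZ26}.}
We use their dual program and their water-filling rule, with a slightly different constant. The improvement comes from the rounding. An OCEC generator sees only the fractional allocations and never learns whether its clock won. Our sampler sees whether the job is still available, knows that an acceptance is final, and uses the job sizes. The resulting variance bound is explicit enough that we need neither an amortized potential nor computer verification.

\paragraph{Relation with \cite{BK25}.}
Our hard input is a weighted version of the upper-triangular instance~\cite{KVV90}, of the kind behind their lower bound of $4$. The new ingredient is a potential with a logarithmic term, which charges for the spread of the loads that integrality forces. As in~\cite{PZ26}, we average the potential over the surviving resources, so that a random removal preserves its expectation.

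\subsection{Further Related Work}

\paragraph{Strong negative correlation.}
Rounding with strong negative correlation was developed offline for weighted completion time~\cite{BSS16,IS20}; see~\cite{HLRV26} for recent offline and online constructions. Scanning candidates in a random order is familiar from contention resolution~\cite{AW18}. Our analysis relies on using the same order for every job. Small fractional values are also known to permit nearly lossless online rounding of matchings~\cite{BSVW24}, where each vertex accepts at most one edge.

\paragraph{Online advertising.}
Online correlated selection was introduced for Display Ads~\cite{FHTZ22}. For that problem, \cite{HPYZ26} obtain $0.556$, and the revised version of~\cite{FH26} reports $0.6$. For AdWords with general bids, the optimal ratio is at least $0.530$~\cite{HPYZ26} and strictly below its fractional value $1-1/e$~\cite{PZ26}. Theorem~\ref{thm:lower} is the analogous separation for squared loads.

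\section{Preliminaries}

There are finitely many machines $i$, and jobs $j=1,\dots,n$ arrive in order. Job $j$ reveals sizes $p_{ij}\in(0,\infty]$, at least one of them finite. The input is fixed independently of the algorithm's randomness. The load $L_i$ is the total size assigned to machine $i$. We write $\ALG=\sum_i\E[L_i^2]$, and $\OPT$ for the minimum cost of an offline assignment.

A \emph{fractional allocation} has $x_{ij}\ge0$, $\sum_ix_{ij}=1$, and $x_{ij}=0$ whenever $p_{ij}=\infty$. Terms with $x_{ij}=0$ are omitted from all sums. We write $(a)_+=\max\{a,0\}$ and use two elementary facts.

\begin{lemma}\label{lem:pairwise}
If $\Cov(Y_j,Y_k)\le0$ for all $j\ne k$, and all $a_j\ge0$, then $\Var(\sum_ja_jY_j)\le\sum_ja_j^2\Var(Y_j)$.
\end{lemma}

\begin{lemma}[Midpoint Inequality]\label{lem:midpoint}
If $g$ is convex on $[a,a+d]$, then $\int_a^{a+d}g(t)\,dt\ge d\,g(a+d/2)$.
\end{lemma}

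\section{Cascaded Pivotal Rounding}

Set $\phi(0)=0$, and for $0<x\le1$ define
\begin{equation}\label{eq:phi}
 \phi(x)=x\left(\frac{\ln(1/t)}{1-t}-\frac25\right),
 \qquad\text{where } t=\min\Bigl\{x,\frac16\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:rounding}
Let $x$ be a fractional allocation, revealed online and fixed independently of the rounding randomness. Cascaded Pivotal Rounding (Section~\ref{sec:cascade}) assigns every job upon arrival, and assigns job $j$ to machine $i$ with probability $x_{ij}$. For every machine $i$ and every $\theta\ge0$,
\[
 \Var(L_i)\le\theta^2+\sum_jx_{ij}p_{ij}(p_{ij}-2\theta)_++\sum_jx_{ij}p_{ij}^2\,\phi(x_{ij}).
\]
\end{theorem}

The parameter $\theta$ appears only in the analysis, so it may depend on the entire input. We first treat one machine in isolation and then combine the machines.

\subsection{Online Pivotal Sampler}

The sampler receives items $(w_j,y_j)$ with weight $w_j\ge0$ and probability $y_j\in[0,1]$. It answers each item at once with a bit $B_j$. Internally it keeps a value $z_k\in[0,1]$ for every past item. At most one of these values is fractional, and we call that item the \emph{carry}. The values may change over time, but the bits never do.

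\begin{algorithm}{Online Pivotal Sampler}
\textbf{Upon receiving $(w_j,y_j)$:}
\begin{enumerate}
\item If $w_j=0$ or $y_j\in\{0,1\}$, draw a fresh $B_j\sim\Bern(y_j)$, set $z_j=B_j$, and return $B_j$.
\item Set $z_j=y_j$. If an earlier item $h$ is the carry, \textbf{pivot} as follows. Let
\[
 s_+=\min\{w_hz_h,\ w_j(1-z_j)\},\qquad s_-=\min\{w_h(1-z_h),\ w_jz_j\},
\]
and let $\pi$ be the mean-zero distribution on $\{s_+,-s_-\}$. Draw $s$ with probability
\[
 \pi(s)\,\frac{z_h-s/w_h}{z_h}\ \text{ if }B_h=1,
 \qquad
 \pi(s)\,\frac{1-z_h+s/w_h}{1-z_h}\ \text{ if }B_h=0.
\]
Update $z_h\gets z_h-s/w_h$ and $z_j\gets z_j+s/w_j$.
\item Return a fresh $B_j\sim\Bern(z_j)$.
\end{enumerate}
\end{algorithm}

In a pivot, both weights are positive and both values are fractional, so $s_+,s_->0$. The stated probabilities are nonnegative, and they sum to one because $\pi$ has mean zero. After the update, both values lie in $[0,1]$ and at least one is integral. Thus there is again at most one carry.

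\begin{lemma}\label{lem:sampler}
For every fixed input sequence, the sampler has the following properties.
\begin{enumerate}
\item \emph{Marginals:} $\E[B_j]=y_j$.
\item \emph{Negative correlation:} $\Cov(B_j,B_k)\le0$ for $j\ne k$.
\item \emph{Variance:} $\Var(\sum_jw_jB_j)\le\theta^2+\sum_jy_jw_j(w_j-2\theta)_+$ for every $\theta\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z_k=y_k$ for items that have not yet arrived. Let $\mathcal H_j$ be the history of the vector $z$ through item $j$. It does not include the bits. We claim that, given $\mathcal H_j$, the bits $B_1,\dots,B_j$ are independent with means $z_1,\dots,z_j$.

We use induction on $j$. The claim is clearly preserved when there is no pivot. Consider a pivot and condition on $\mathcal H_{j-1}$. The only undetermined earlier bit is $B_h$, and its mean is $z_h$. In terms of the values before the update,
\[
 \Pr[s,\ B_h=1]=\pi(s)(z_h-s/w_h),\qquad
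 \Pr[s,\ B_h=0]=\pi(s)(1-z_h+s/w_h).
\]
Hence $s$ has distribution $\pi$, and given $s$, the mean of $B_h$ is the updated value of $z_h$. The bit $B_j$ is then drawn with fresh randomness. This proves the claim.

Since $s$ has mean zero given $\mathcal H_{j-1}$, each coordinate of $z$ is a martingale. Two coordinates change in the same step only in a pivot, and then they move in opposite directions. So each product $z_jz_k$ with $j\ne k$ is a supermartingale. For the final vector $z$, the claim gives $\E[B_j]=\E[z_j]=y_j$ and $\E[B_jB_k]=\E[z_jz_k]\le y_jy_k$.

No step changes $\sum_jw_jz_j$. The claim therefore also gives
\[
 \Var\Bigl(\sum_jw_jB_j\Bigr)=\E\Bigl[\sum_jw_j^2z_j(1-z_j)\Bigr].
\]
Only the final carry $h$, if there is one, contributes to the sum. With $a=w_hz_h$, the inequality $(a-\theta)^2\ge0$ bounds its contribution by
\[
 a(w_h-a)\le\theta^2+a(w_h-2\theta)\le\theta^2+\sum_jz_jw_j(w_j-2\theta)_+.
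\]
Taking expectations proves the third property.
\end{proof}

\subsection{The Cascade}\label{sec:cascade}

Split each allocation into a \emph{reserve} and a \emph{direct share}:
\[
 v_{ij}=\tfrac35x_{ij}^2,\qquad u_{ij}=x_{ij}-v_{ij}.
\]
With the machines numbered $1,\dots,M$ in the random order, the mass of job $j$ that remains when it reaches position $i$ is
\[
 m_{ij}=1-\sum_{l<i}u_{lj},\qquad 1\le i\le M+1.
\]
In particular, $m_{M+1,j}=\sum_lv_{lj}>0$. Also $m_{ij}\ge x_{ij}$ and $m_{i+1,j}\ge v_{ij}$.

\begin{algorithm}{Cascaded Pivotal Rounding}
\textbf{Initialization:} Order the machines by independent uniform ranks in $[0,1]$. Give each machine an independent Online Pivotal Sampler.

\medskip
\textbf{Upon the arrival of job $j$ with allocation $(x_{ij})_i$:}
\begin{enumerate}
\item Set $A_{1j}=1$. For $i=1,\dots,M$, send machine $i$'s sampler the item
\[
 w_{ij}=p_{ij}\Bigl(1-\frac{v_{ij}}{m_{i+1,j}}\Bigr),\qquad
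 y_{ij}=A_{ij}\,\frac{u_{ij}}{m_{ij}},
\]
with $w_{ij}=0$ if $x_{ij}=0$. Let $B_{ij}$ be the answer and set $A_{i+1,j}=A_{ij}-B_{ij}$.
\item If $B_{ij}=1$ for some $i$, assign $j$ to that machine.
\item Otherwise, hold a fresh \textbf{lottery} that assigns $j$ to machine $i$ with probability $v_{ij}/m_{M+1,j}$.
\end{enumerate}
\end{algorithm}

Here $A_{ij}$ indicates that job $j$ is still available at position $i$. An unavailable job has $y_{ij}=0$, so at most one machine accepts. The weight $w_{ij}\in[0,p_{ij}]$ is the net effect of accepting on the expected load, since accepting forfeits the chance to win the lottery. Each sampler needs to store only its carry, and a job is rounded with $O(M)$ arithmetic operations.

Fix the order. Let $\F_i$ be generated by all the randomness of samplers $1,\dots,i$, with $\F_0$ trivial. The entire input of sampler $i$ is determined by $\F_{i-1}$, and its own randomness is independent of $\F_{i-1}$. Hence Lemma~\ref{lem:sampler} applies to it conditionally on $\F_{i-1}$. Define the normalized availability
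\[
 R_{ij}=A_{ij}/m_{ij}.
\]

\begin{lemma}\label{lem:availability}
Fix the order. For $1\le i\le i'\le M+1$ and jobs $j\ne k$,
\[
 \E[R_{i'j}\mid\F_{i-1}]=R_{ij},\qquad
 \E[R_{i'j}R_{i'k}\mid\F_{i-1}]\le R_{ij}R_{ik}.
\]
In particular, $\E[R_{ij}]=1$, $\Var(R_{ij})=1/m_{ij}-1$, and $\Cov(R_{ij},R_{ik})\le0$.
\end{lemma}

\begin{proof}
By iterated conditioning, it suffices to treat $i'=i+1$. Lemma~\ref{lem:sampler} gives
\[
 \E[A_{i+1,j}\mid\F_{i-1}]=A_{ij}(1-u_{ij}/m_{ij})=m_{i+1,j}R_{ij}.
\]
It also gives $\Cov(A_{i+1,j},A_{i+1,k}\mid\F_{i-1})=\Cov(B_{ij},B_{ik}\mid\F_{i-1})\le0$. These prove the two displayed statements. The rest follows from $R_{1j}=1$ and $R_{ij}^2=R_{ij}/m_{ij}$.
\end{proof}

The variance $1/m_{ij}-1$ is large near the end of the order. The next lemma controls it on average, whatever the competing allocations are.

\begin{lemma}[Remaining Mass]\label{lem:order}
Fix a machine and a job with allocation $x>0$, and let $m$ be the mass remaining when the job reaches that machine. With $t=\min\{x,1/6\}$, the expectation over the order satisfies
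\[
 \E\Bigl[\frac1m\Bigr]\le\frac{\ln(1/t)}{1-t}.
\]
\end{lemma}

\begin{proof}
Let $l$ range over the other machines, with allocations $x_l$ summing to $1-x$. Let $\xi_l$ indicate that $l$ comes later in the order. Given the rank of our machine, the $\xi_l$ are independent $\Bern(s)$ variables, where $s$ is uniform on $[0,1]$. Write $\E_s$ for the expectation given $s$. We have
\[
 m=x+\sum_lx_l\xi_l+\frac35\sum_lx_l^2(1-\xi_l).
\]
Consider the auxiliary variable
\[
 Z=t+(x-t)s+\sum_lx_l\xi_l,
\]
which equals $t$ at $s=0$ and $1$ at $s=1$. Put $Z_l=Z-x_l\xi_l$. Differentiating the product measure gives
\[
 \frac{d}{ds}\E_s[\ln Z]
 =\E_s\Bigl[\frac{x-t}{Z}+\sum_l\bigl(\ln(Z_l+x_l)-\ln Z_l\bigr)\Bigr].
\]
Lemma~\ref{lem:midpoint}, applied to $a\mapsto1/a$, shows that
\[
 \ln(Z_l+x_l)-\ln Z_l\ge\frac{x_l}{Z_l+x_l/2}\ge\frac{x_l}{Z+x_l(1-\xi_l)/2}.
\]
The numerators $x-t$ and $x_l$ are nonnegative and sum to $1-t$. By Jensen's inequality,
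\[
 \frac{x-t}{Z}+\sum_l\frac{x_l}{Z+x_l(1-\xi_l)/2}
 \ge\frac{1-t}{Z+\frac1{2(1-t)}\sum_lx_l^2(1-\xi_l)}
 \ge\frac{1-t}{m}.
\]
The last step uses $Z\le x+\sum_lx_l\xi_l$ and $\frac1{2(1-t)}\le\frac35$. Integrating over $s\in[0,1]$ yields $\ln(1/t)\ge(1-t)\E[1/m]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Fix the order and a machine $i$. Let $W_{ij}$ indicate that $i$ receives job $j$ through the lottery, so that
\[
 L_i=\sum_jp_{ij}(B_{ij}+W_{ij}).
\]
Given $\F_M$, the $W_{ij}$ are independent across $j$, with means $v_{ij}R_{M+1,j}$. By Lemma~\ref{lem:availability}, given $\F_i$ they have means $v_{ij}R_{i+1,j}$ and nonpositive covariances. Consequently,
\begin{equation}\label{eq:marginal}
 \E[B_{ij}+W_{ij}\mid\F_{i-1}]=(u_{ij}+v_{ij})R_{ij}=x_{ij}R_{ij}.
\end{equation}
Taking expectations proves the marginals, for every order.

The law of total variance splits the variance into the contributions of the earlier machines, of machine $i$, and of the later machines and the lottery:
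\[
 \Var(L_i)=\Var\bigl(\E[L_i\mid\F_{i-1}]\bigr)
 +\E\Bigl[\Var\bigl(\E[L_i\mid\F_i]\bigm|\F_{i-1}\bigr)\Bigr]
 +\E\bigl[\Var(L_i\mid\F_i)\bigr].
\]

\noindent\emph{Earlier machines.}
By \eqref{eq:marginal} and Lemmas~\ref{lem:pairwise} and~\ref{lem:availability}, the first term is at most
\[
 \sum_jp_{ij}^2x_{ij}^2\Bigl(\frac1{m_{ij}}-1\Bigr).
\]

\noindent\emph{Machine $i$.}
Since $R_{i+1,j}=(A_{ij}-B_{ij})/m_{i+1,j}$,
\[
 \E[L_i\mid\F_i]=\sum_jw_{ij}B_{ij}+\sum_j\frac{p_{ij}v_{ij}A_{ij}}{m_{i+1,j}}.
\]
The last sum is determined by $\F_{i-1}$. Apply Lemma~\ref{lem:sampler}, and use $w_{ij}\le p_{ij}$ and $\E[y_{ij}]=u_{ij}\le x_{ij}$. The second term is then at most
\[
 \theta^2+\sum_jx_{ij}p_{ij}(p_{ij}-2\theta)_+.
\]

\noindent\emph{Later machines and the lottery.}
Given $\F_i$, only the indicators $W_{ij}$ are random. By Lemma~\ref{lem:pairwise}, the third term is at most
\[
 \sum_jp_{ij}^2\,\E[W_{ij}]=\frac35\sum_jp_{ij}^2x_{ij}^2.
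\]

The mean of $L_i$ is the same for every order. Its unconditional variance is therefore the average of its variance over the orders. Adding the three bounds and applying Lemma~\ref{lem:order} gives the theorem, with $\phi$ as in \eqref{eq:phi}.
\end{proof}

\section{Load Balancing}

\begin{theorem}\label{thm:upper}
The algorithm of Section~\ref{sec:algorithm} satisfies $\ALG\le4.26\,\OPT$ for minimizing the sum of squared loads on unrelated machines.
\end{theorem}

Throughout this section, $\Gamma=4.26$ and $c=0.485$.

\subsection{Weak Duality}

We use the dual of \cite[Section~7.1]{HPYZ26}. There it is derived from an earlier convex relaxation and identified as a restriction of the semidefinite dual of~\cite{BK25}. For $\alpha,p\ge0$, let
\[
 \Phi(\alpha;p)=2\alpha p+(p-\alpha)_+^2.
\]
This equals $p^2+\alpha^2$ for $\alpha\le p$ and $2\alpha p$ otherwise. For $p>0$, it is continuous and strictly increasing in $\alpha$. We include the short proof of weak duality.

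\begin{lemma}[\cite{HPYZ26}]\label{lem:duality}
If $\alpha_i\ge0$ and $\beta_j\le\Phi(\alpha_i;p_{ij})$ for all feasible pairs $(i,j)$, then $\sum_j\beta_j-\sum_i\alpha_i^2\le\OPT$.
\end{lemma}

\begin{proof}
The function $\Phi(\alpha;\cdot)$ is convex and vanishes at zero, so it is superadditive. If an optimal assignment gives machine $i$ the set $S_i^*$ with load $L_i^*$, then
\[
 \sum_{j\in S_i^*}\beta_j\le\Phi(\alpha_i;L_i^*)\le(L_i^*)^2+\alpha_i^2.
\]
Summing over the machines proves the lemma.
\end{proof}

\subsection{Online Primal-Dual Algorithm}\label{sec:algorithm}

Let $\ell_{ij}=\sum_{k\le j}p_{ik}x_{ik}$ be the fractional load of machine $i$ after job $j$, and let $\ell_i=\ell_{in}$.

\begin{algorithm}{Online Primal-Dual Allocation with Cascaded Pivotal Rounding}
\textbf{Upon the arrival of job $j$:}
\begin{enumerate}
\item \textbf{Allocate:} Raise the fractions $x_{ij}$ from zero, always on the feasible machines with the lowest price $\Phi\bigl(c(\ell_{i,j-1}+p_{ij}x_{ij});p_{ij}\bigr)$, until they sum to one.
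\item \textbf{Update duals:} Let $\beta_j$ be the lowest final price, and set $\alpha_i\gets c\,\ell_{ij}$ for every $i$.
\item \textbf{Round:} Assign $j$ by Cascaded Pivotal Rounding.
\end{enumerate}
\end{algorithm}

The allocation is a deterministic function of the input, so Theorem~\ref{thm:rounding} applies. The next lemma splits the dual objective among the machines.

\begin{lemma}\label{lem:dual-value}
We have $\sum_iD_i\le\OPT$, where
\[
 D_i=c(1-c)\ell_i^2+c\sum_j(p_{ij}x_{ij})^2+\sum_jx_{ij}(p_{ij}-c\,\ell_{ij})_+^2.
\]
\end{lemma}

\begin{proof}
For every feasible pair, $\beta_j\le\Phi(c\,\ell_{ij};p_{ij})\le\Phi(c\,\ell_i;p_{ij})$. So the final duals satisfy the hypothesis of Lemma~\ref{lem:duality}. Every machine with $x_{ij}>0$ ends at price $\beta_j$, which gives $\beta_j=\sum_ix_{ij}\Phi(c\,\ell_{ij};p_{ij})$. Thus the dual objective is
\[
 \sum_i\Bigl(2c\sum_jp_{ij}x_{ij}\ell_{ij}+\sum_jx_{ij}(p_{ij}-c\,\ell_{ij})_+^2-c^2\ell_i^2\Bigr).
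\]
The identity $2\sum_jp_{ij}x_{ij}\ell_{ij}=\ell_i^2+\sum_j(p_{ij}x_{ij})^2$ turns this into $\sum_iD_i$.
\end{proof}

\subsection{Competitive Analysis}

We show that $\E[L_i^2]\le\Gamma D_i$ on every machine. The second term of $D_i$ pays for the contention of large allocations. The third term pays for jobs that are large relative to the current load. Two scalar estimates, proved in Appendix~\ref{app:constants}, make this precise.

\begin{lemma}\label{lem:phi}
For $0\le x\le1$, we have $\phi(x)\le0.0361+2.052x$ and $\phi(x)\le0.0489+1.782x$.
\end{lemma}

\begin{lemma}\label{lem:size}
For all $p,t\ge0$,
\[
 0.0361\,p^2\le0.018\,pt+\Gamma(p-ct)_+^2,\qquad
 1.0489\,p^2\le0.545\,pt+\Gamma(p-ct)_+^2.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a machine and drop its index. Write $d_j=p_jx_j$, so that $\ell_j=\ell_{j-1}+d_j$, and let $\ell$ be the final fractional load. Set
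\[
 \kappa=0.527,\qquad\theta=\frac{\kappa}{\kappa+2}\,\ell,\qquad
 g(t)=\max\{0.018t,\ 0.545t-2\theta\}=0.018t+(\kappa t-2\theta)_+.
\]

\noindent\emph{One job.}
Let $T_j=x_jp_j(p_j-2\theta)_++x_jp_j^2\phi(x_j)$ be the contribution of job $j$ to the variance bound. Let $O_j=x_j(p_j-c\,\ell_j)_+^2$. We claim that
\begin{equation}\label{eq:one-job}
 T_j\le d_j\,g(\ell_j-d_j/2)+\Gamma c\,d_j^2+\Gamma O_j.
\end{equation}
If $p_j\le2\theta$, the first inequalities of Lemmas~\ref{lem:phi} and~\ref{lem:size} give
\begin{align*}
 T_j&\le0.0361\,x_jp_j^2+2.052\,d_j^2\\
 &\le0.018\,d_j\ell_j+2.052\,d_j^2+\Gamma O_j\\
 &=0.018\,d_j(\ell_j-d_j/2)+2.061\,d_j^2+\Gamma O_j.
\end{align*}
If $p_j>2\theta$, the second inequalities give
\begin{align*}
 T_j&\le1.0489\,x_jp_j^2-2\theta d_j+1.782\,d_j^2\\
 &\le d_j(0.545\,\ell_j-2\theta)+1.782\,d_j^2+\Gamma O_j\\
 &=d_j\bigl(0.545(\ell_j-d_j/2)-2\theta\bigr)+2.0545\,d_j^2+\Gamma O_j.
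\end{align*}
Since $\Gamma c=2.0661$, both cases imply \eqref{eq:one-job}.

\medskip\noindent\emph{All jobs.}
The function $g$ is convex, and the intervals $[\ell_{j-1},\ell_j]$ tile $[0,\ell]$. Lemma~\ref{lem:midpoint} and $2\theta\le\kappa\ell$ give
\begin{align*}
 \theta^2+\sum_jd_j\,g(\ell_j-d_j/2)
 &\le\theta^2+\int_0^\ell g(t)\,dt
 =\theta^2+0.009\,\ell^2+\frac{(\kappa\ell-2\theta)^2}{2\kappa}\\
 &=\Bigl(0.009+\frac{\kappa^2}{2(\kappa+2)}\Bigr)\ell^2\le0.064\,\ell^2.
\end{align*}
The last step is $0.277729/5.054<0.055$. By Theorem~\ref{thm:rounding} and \eqref{eq:one-job},
\[
 \E[L^2]\le\ell^2+\theta^2+\sum_jT_j
 \le1.064\,\ell^2+\Gamma c\sum_jd_j^2+\Gamma\sum_jO_j.
\]
Because $\Gamma c(1-c)=1.0640415>1.064$, the right side is at most $\Gamma D_i$. Summing over the machines and applying Lemma~\ref{lem:dual-value} completes the proof.
\end{proof}

\section{Lower Bound}

\begin{theorem}\label{thm:lower}
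Every randomized online algorithm for minimizing the sum of squared loads has competitive ratio at least
\[
 \coth(1/4)=\frac{\sqrt e+1}{\sqrt e-1}>4.082.
\]
This holds even if each job has the same size on all of its feasible machines.
\end{theorem}

\subsection{The Input Distribution}

There are $n$ machines, all initially \emph{active}. First, each machine receives a job of size $1/\sqrt n$ that is feasible only on that machine. Then come rounds $k=n,n-1,\dots,1$. At the start of round $k$, exactly $k$ machines are active, and a job of size $1/\sqrt k$ arrives that is feasible on exactly these machines. After it is assigned, a uniformly random active machine is retired. The retirements are independent of the algorithm, so the whole input can be drawn in advance.

An offline algorithm can give each round's job to the machine retired in that round. Writing $H_n$ for the $n$th harmonic number, every input in the support has
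\begin{equation}\label{eq:opt}
 \OPT\le\sum_{k=1}^n\Bigl(\frac1{\sqrt k}+\frac1{\sqrt n}\Bigr)^2\le H_n+5.
\end{equation}

\subsection{Potential of the Active Machines}

We measure loads in units of the current job size. Define
\[
 z_0=\frac1{\sqrt e-1},\qquad G=z_0(z_0+1),\qquad h(z)=z^2+2G\ln z\quad(z>0).
\]
The logarithm penalizes placing a whole job on a lightly loaded machine. The choice of $G$ makes the increase of $h$ smallest at $z_0$.

\begin{lemma}\label{lem:jump}
For every $z>0$, we have $h(z+1)-h(z)\ge\coth(1/4)+G$.
\end{lemma}

\begin{proof}
The left side equals $2z+1+2G\ln(1+1/z)$. Its derivative is $2-2G/(z(z+1))$, so it is minimized at $z_0$. There $\ln(1+1/z_0)=1/2$ and $2z_0+1=\coth(1/4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix any randomized algorithm and put $\mu=\coth(1/4)+G$. At the start of round $k$, let $z_i>0$ be $\sqrt k$ times the load of active machine $i$, and define
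\[
 \Psi_k=\frac1k\sum_{i\text{ active}}h(z_i).
\]
Initially $\Psi_n=h(1)=1$. Let $C_k$ be the final squared load of the machine retired in round $k$. The algorithm's cost is $\sum_kC_k$.

Consider a round $k\ge2$. Assigning its job adds one to a single $z_i$. Denote the new values by $z_i'$. Lemma~\ref{lem:jump} gives
\[
 \frac1k\sum_ih(z_i')\ge\Psi_k+\frac\mu k.
\]
Condition on everything up to this point. The retired machine is uniform, so $C_k$ has conditional mean $\frac1k\sum_i(z_i')^2/k$. A surviving machine enters the next round with normalized load $z_i'\sqrt{1-1/k}$, and
\[
 h\bigl(z_i'\sqrt{1-1/k}\bigr)=h(z_i')-\frac{(z_i')^2}{k}+G\ln\Bigl(1-\frac1k\Bigr).
\]
The expected average over the $k-1$ survivors equals the average over all $k$ machines. Therefore,
\[
 \E[C_k+\Psi_{k-1}]\ge\E[\Psi_k]+\frac\mu k+G\ln\Bigl(1-\frac1k\Bigr).
\]
Summing over $k=2,\dots,n$ gives
\[
 \sum_{k=2}^n\E[C_k]+\E[\Psi_1]\ge1+\mu(H_n-1)-G\ln n.
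\]
In the last round, a single machine of load $z$ remains, and
\[
 \Psi_1-C_1=h(z)-(z+1)^2=2G\ln z-2z-1\le2G\ln G,
\]
by $\ln z\le\ln G+z/G-1$. Since $H_n\ge\ln n$, the expected cost is at least $\coth(1/4)\ln n-O(1)$, with an absolute constant. Some fixed input in the support has at least this expected cost. Comparing with \eqref{eq:opt} and letting $n\to\infty$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW18} M.~Adamczyk and M.~W{\l}odarczyk. Random order contention resolution schemes. In \emph{FOCS}, 2018.

\bibitem{AAG95} B.~Awerbuch, Y.~Azar, E.~F. Grove, M.-Y. Kao, P.~Krishnan, and J.~S. Vitter. Load balancing in the $L_p$ norm. In \emph{FOCS}, 1995.

\bibitem{BSS16} N.~Bansal, A.~Srinivasan, and O.~Svensson. Lift-and-round to improve weighted completion time on unrelated machines. In \emph{STOC}, 2016.

\bibitem{BSVW24} J.~Blikstad, O.~Svensson, R.~Vintan, and D.~Wajc. Online edge coloring is (nearly) as easy as offline. In \emph{STOC}, 2024.

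\bibitem{BK25} S.~Borst and D.~Kashaev. Improved online load balancing in the two-norm. arXiv:2511.03345. To appear in \emph{SODA}, 2027.

\bibitem{BPRST17} J.~Byrka, T.~Pensyl, B.~Rybicki, A.~Srinivasan, and K.~Trinh. An improved approximation for $k$-median and positive correlation in budgeted optimization. \emph{ACM Transactions on Algorithms}, 13(2), 2017.

\bibitem{Car08} I.~Caragiannis. Better bounds for online load balancing on unrelated machines. In \emph{SODA}, 2008.

\bibitem{DT98} J.-C. Deville and Y.~Till\'e. Unequal probability sampling without replacement through a splitting method. \emph{Biometrika}, 85(1), 1998.

\bibitem{FHTZ22} M.~Fahrbach, Z.~Huang, R.~Tao, and M.~Zadimoghaddam. Edge-weighted online bipartite matching. \emph{Journal of the ACM}, 69(6), 2022.

\bibitem{FH26} A.~Farhadi and M.~Hajiaghayi. A $0.6$-competitive algorithm for edge-weighted online bipartite matching with free disposal. arXiv:2611.06896, 2026.

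\bibitem{HLRV26} D.~G. Harris, G.~Z. Li, N.~Raju, and R.~Valieva. The Dirichlet mechanism for rounding with strong negative correlation, with applications. arXiv:2605.25078, 2026.

\bibitem{HPYZ26} Z.~Huang, K.~Patton, P.~Yang, and J.~Zhao. Online correlated exponential clocks. arXiv:2611.11133, 2026.

\bibitem{IS20} S.~Im and M.~Shadloo. Weighted completion time minimization for unrelated machines via iterative fair contention resolution. In \emph{SODA}, 2020.

\bibitem{KVV90} R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani. An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.

\bibitem{KMPS09} V.~S.~A. Kumar, M.~V. Marathe, S.~Parthasarathy, and A.~Srinivasan. A unified approach to scheduling on unrelated parallel machines. \emph{Journal of the ACM}, 56(5), 2009.

\bibitem{NSW25} J.~Naor, A.~Srinivasan, and D.~Wajc. Online dependent rounding schemes for bipartite matchings, with applications. In \emph{SODA}, 2025. arXiv:2301.08680.

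\bibitem{PZ26} D.~Panigrahi and I.~Zhang. The competitive ratio of online budgeted allocation is strictly smaller than $1-1/e$. arXiv:2610.41136, 2026.

\bibitem{Sri01} A.~Srinivasan. Distributions on level-sets with applications to approximation algorithms. In \emph{FOCS}, 2001.

\end{thebibliography}

\appendix

\section{Deferred Proofs for Load Balancing}\label{app:constants}

\subsection{Proof of Lemma~\ref{lem:phi}}

The case $x=0$ is trivial. For $x\ge1/6$, we have $\phi(x)=(\frac65\ln6-\frac25)x<1.76x$, which implies both bounds.

For $0<x<1/6$, we have $\phi(x)=f(x)-0.4x$, where
\[
 f(x)=\frac{x\ln(1/x)}{1-x}=\int_0^1\frac{x}{s+(1-s)x}\,ds.
\]
Each integrand is concave in $x$, so $f$ lies below its tangent lines. The tangent at $x=1/N$ has
\[
 \text{intercept}\quad\frac1{N-1}\Bigl(1-\frac{\ln N}{N-1}\Bigr),
 \qquad
 \text{slope}\quad\Bigl(\frac N{N-1}\Bigr)^2\ln N-\frac N{N-1}.
\]
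For $N=25$, the bounds $3.2188<\ln25<3.2189$ give an intercept below $0.0361$ and a slope below $2.452$. For $N=18$, the bounds $2.8903<\ln18<2.8904$ give an intercept below $0.0489$ and a slope below $2.182$. Subtracting $0.4x$ proves both inequalities. \qed

\subsection{Proof of Lemma~\ref{lem:size}}

Suppose $0\le a\le b\le\Gamma$ and $(2\Gamma-b)^2\le4\Gamma(\Gamma-a)$. Then, for all $p,\alpha\ge0$,
\[
 ap^2\le b\,p\alpha+\Gamma(p-\alpha)_+^2.
\]
For $p\le\alpha$, this follows from $a\le b$. For $p>\alpha$, the right side minus the left side is $(\Gamma-a)p^2-(2\Gamma-b)p\alpha+\Gamma\alpha^2$, which is nonnegative by the discriminant condition.

We apply this with $\alpha=ct$ and the following two pairs.
\begin{center}
\begin{tabular}{@{}lllll@{}}
\toprule
$a$ & $b$ & $(2\Gamma-b)^2$ & $4\Gamma(\Gamma-a)$ & $bc$\\
\midrule
$0.0361$ & $0.037$ & $71.961289$ & $71.975256$ & $0.017945$\\
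$1.0489$ & $1.123$ & $54.715609$ & $54.717144$ & $0.544655$\\
\bottomrule
\end{tabular}
\end{center}
Both pairs satisfy the hypotheses, and the values of $bc$ are below $0.018$ and $0.545$, respectively. \qed

\end{document}
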